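# The stationary solutions of multivariate linear stochastic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all stationary solutions, adapted or not, of the equation $X_n=A_nX_{n-1}+B_n$ in $\mathbb R^d$ with i.i.d. coefficients having logarithmic moments. No irreducibility, invertibility or hyperbolicity is assumed. A stationary solution exists if and only if the stabilizer of the Oseledets splitting in the Zariski closure of the coefficients has a fixed point, and the solutions correspond to the invariant laws of this group. For irreducible models with completely reducible matrices, the condition says that no Lyapunov exponent vanishes. For general irreducible models it is strictly weaker, from dimension three on. Without moment assumptions we show that, whenever a stationary solution exists, one is obtained by intersecting an affine subspace determined by the past with another determined by the future. Applications include multivariate generalized Ornstein–Uhlenbeck processes.

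## 1. Introduction

Kella and Yor [17] represent the solution of the scalar equation $X_t=Y_t+\int_{(0,t]}X_{s-}\,dZ_s$ as a path-wise integral, and use this to give a sufficient condition for the existence of a stationary version. Here we give a necessary and sufficient condition, in every dimension, when the noise has independent increments. The problem reduces to the equation

$$X_n=A_nX_{n-1}+B_n,\qquad n\in\mathbb Z, \tag{1}$$

with i.i.d. pairs of $d\times d$ matrices $A_n$ and vectors $B_n$. Under logarithmic moments we attach to (1) an algebraic group $H$ of affine maps, defined in (4) below. Theorem 1 says that a stationary solution exists exactly when $H$ has a fixed point. It also lists all the solutions and decides uniqueness.

For invertible matrices, the condition becomes the solvability of a finite linear system, and the moment assumption on $B_1$ turns out to be necessary. For completely reducible matrices we obtain a criterion with no moment assumptions at all. We also give two irreducible equations in $\mathbb R^3$ with the same matrices, only one of which has a stationary solution. Lévy-driven and Markov-modulated equations are treated last.

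Brandt [11] showed that a negative top Lyapunov exponent is sufficient. Bougerol and Picard [9] proved that in an irreducible model it is necessary for a *nonanticipating* solution. Arnold and Crauel [3] (see also [2], Section 5.6) constructed the stationary solution, in general anticipating, when no exponent is zero. Necessary and sufficient conditions which allow anticipation are known for $d=1$, by Behme, Lindner and Maller [6] and Brandes and Lindner [10], and for nonrandom $A_n$, by Brockwell, Lindner and Vollenbröker [12]. These three papers need no a priori moment assumptions. Behme and Lindner [5] treat multivariate solutions which depend on the past alone or on the future alone. As far as we know, the general case has remained open. Its difficulty lies in the zero exponents.

Several of our tools come from the theory of random matrix products. Combining a martingale of conditional laws with Kesten's theorem [18] goes back to Guivarc'h and Raugi [16], and Steps 3 and 4 below amount to a version of Ledrappier's invariance principle [20]. Zariski closures entered the subject through Goldsheid and Margulis [15], and Step 1 adapts Zimmer's cocycle reduction [22] to singular matrices. Pairs of past and future boundary maps are used by Bader and Furman [4], and stationary affine subspaces are studied by Benoist and Bruère [7].

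## 2. Main result

Let $V=\mathbb R^{d+1}$, let $\ell$ be the last coordinate, and identify the state space with $\mathcal X=\{\ell=1\}$. Then (1) reads $X_n=g_nX_{n-1}$, where

$$g_n=\begin{pmatrix}A_n&B_n\\0&1\end{pmatrix}$$

acts on $L=\ker\ell$ as $A_n$. Write $\Phi_{m,n}=g_n\cdots g_{m+1}$. We call $(g_n)$ the *noise*, $(g_n)_{n\le0}$ the *past* and $(g_n)_{n\ge1}$ the *future*. If $F$ is a function of the noise and $\theta$ is the shift, we write $F_n=F\circ\theta^n$. A real $F$ with $F_1\le F$ a.s., or with $F_1\geq F$ a.s., is constant by stationarity and ergodicity. We often apply this to dimensions.

A *stationary solution* is a process satisfying (1), possibly on a larger probability space, such that $(X_n,g_n)$ is stationary. It is *strong* if $X_0$ is a function of the noise. Solutions having the same joint law with the noise are identified.

Joint stationarity is no restriction. If some $X_0$, depending on the noise in any way, makes $(X_n)_{n\ge0}$ tight, then a limit point of the Cesàro averages of the shifted laws of $(X_n,g_n)$ is a stationary solution. If $(X_n)$ was stationary by itself, this does not change its law.

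Let $\mathcal M$ be the common zero set of all real polynomials that vanish a.s. at every $\Phi_{0,n}$, $n\ge0$. This is the Zariski closure of the monoid generated by the support of $g_1$. It is closed under products, and its elements preserve $\ell$. If $A_1$ is a.s. invertible, we let $G$ be the group of invertible elements of $\mathcal M$.

To define $G$ in general, let $r$ be the smallest rank that some $\Phi_{0,n}$ has with positive probability. Almost surely, $\Phi_{-n,0}$ and $\Phi_{0,n}$ have rank $r$ for all large $n$. Thus

$$J=\operatorname{im}\Phi_{-n,0},\qquad N=\ker\Phi_{0,n}$$

do not depend on $n$ once it is large. They are independent, $N\subset L$, $g_1J=J_1$ and $g_1N\subset N_1$. Both $\Phi_{0,n}\Phi_{-n,0}$ and $\Phi_{-n,0}\Phi_{0,n}$ have the law of $\Phi_{0,2n}$, so neither has rank below $r$. The first product shows that $V=J\oplus N$, and the second that

$$G=\{h\in\mathcal M:\operatorname{im}h=J,\ \ker h=N\}$$

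is nonempty. Restricted to $J$, this is a Zariski closed subsemigroup of $GL(J)$. It is therefore a group, since the closed sets $h^kG$ decrease and must stabilize. Its identity is the projection $e$ onto $J$ along $N$.

Now suppose that

$$E\log^+\|A_1\|+E\log^+|B_1|<\infty. \tag{2}$$

The multiplicative ergodic theorem for possibly singular matrices ([14], Theorem 4.1) gives distinct constants $\lambda_i\in[-\infty,\infty)$ and a measurable splitting such that a.s.

$$V=\bigoplus_iV^i,\qquad g_1V^i\subset V^i_1,\qquad \frac1n\log|\Phi_{0,n}v|\to\lambda_i \tag{3}$$

uniformly over unit vectors $v\in V^i$. The uniformity follows from the one-sided theorem applied to the restriction to $V^i$.

If $\lambda_i>-\infty$, then $g_1$ maps $V^i$ bijectively onto $V^i_1$, so that $V^i\subset J$. The space $N$ lies in the summand with exponent $-\infty$. Hence $J=\bigoplus_i(V^i\cap J)$.

Also $V^i\subset L$ whenever $\lambda_i\ne0$. For $\lambda_i<0$ this follows from $\ell\circ\Phi_{0,n}=\ell$. For $\lambda_i>0$ the same identity shows that the stationary sequence $\|\ell|_{V^i_n}\|$ tends to zero. Thus the exponents of $(g_n)$ are those of $(A_n)$ with one additional zero. We set

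$$H=\{h\in G: hV^i\subset V^i\text{ for every }i\}. \tag{4}$$

**Theorem 1.** *Assume (2). There are a nonrandom affine space $\mathcal X^*$, a nonrandom group $H^*$ of affine bijections of it, and an affine bijection $c:\mathcal X^*\to\mathcal X\cap J$ depending measurably on the noise, such that a.s.*

$$H=cH^*c^{-1},\qquad c_1^{-1}g_1c\in H^*. \tag{5}$$

*Moreover, the following hold.*

(a) *Equation (1) has a stationary solution if and only if $H$ a.s. has a fixed point in $\mathcal X$.*

(b) *The stationary solutions are exactly the processes*

$$X_n=c_n\xi_n,\qquad \xi_n=(c_n^{-1}g_nc_{n-1})\,\xi_{n-1}, \tag{6}$$

*in which $\xi_0$ is independent of the noise and has an $H^*$-invariant law. The strong solutions correspond to the fixed points of $H^*$.*

(c) *There is exactly one stationary solution if and only if exactly one point of $\mathcal X^*$ has a bounded $H^*$-orbit.*

**Proof.** *Step 1: construction of $c$.* As $J$ and $N$ are independent, Fubini's theorem allows us to fix a realization $J^*,N^*,e^*,G^*$ such that $J\cap N^*=J^*\cap N=\{0\}$ a.s. Then $e^*ee^*\in G^*$. The matrices

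$$p=e^*e,\qquad q=ee^*(e^*ee^*)^{-1}$$

belong to $\mathcal M$ and restrict to mutually inverse bijections between $J$ and $J^*$. Hence $G=qG^*p$, and $\gamma=p_1g_1q$ belongs to $G^*$.

The tuple $\sigma=(p(V^i\cap J))_i$ is a point in a product of Grassmannians of $J^*$, and $\gamma\sigma=\sigma_1$. So the $G^*$-orbit of $\sigma$ is shift invariant. Orbits of real algebraic actions are locally closed, and an invariant measurable map from an ergodic system to the space of such orbits is a.s. constant ([22], Theorem 3.1.3 and Section 2.1). Using a Borel section of the orbit map, we may therefore write $\sigma=k\sigma^*$, with $\sigma^*$ nonrandom and $k\in G^*$ measurable. Let $H^*$ be the stabilizer of $\sigma^*$ in $G^*$, let $\mathcal X^*=\mathcal X\cap J^*$, and let $c=qk$. Then (5) holds.

*Step 2: reduction to strong solutions.* For a probability measure $m$ on $V$ and $j\ge1$, put

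$$K^j(m)=\bigl\{x: m\{y: j|u(y)|\ge|u(x)|\}\ge1/j\text{ for all linear functionals }u\bigr\}.$$

The condition is closed jointly in $(m,x)$. The sets $K^j(m)$ increase with $j$ and lie in the linear span of the support of $m$. Taking $u=\langle x,\cdot\rangle$ shows that each is bounded.

Their union is the whole span. To see this, fix $x$ in the span and take small relative balls $O_i$ around a basis chosen from the support. For large $j$, each $O_i$ has mass at least $1/j$, and every choice of $y_i\in O_i$ gives $x=\sum t_iy_i$ with $\sum|t_i|\le j$. For any $u$, the inequality $j|u(y)|\ge|u(x)|$ must then hold throughout one of the balls. Finally, $gK^j(m)=K^j(gm)$ for every linear $g$ which is injective on the span.

Let $X$ be a stationary solution and let $m$ be the conditional law of $X_0$ given the whole noise. Then $g_1m=m_1$. The dimension of the span of $m$ cannot increase under the shift, so it is constant and $g_1$ is injective on the span. It follows that $m^j=m|_{K^j(m)}$ satisfies $g_1m^j=m^j_1$. Its mass is constant, and is positive for large $j$. For such $j$ and every $k\ge1$,

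$$X^{j,k}=\frac1{m^j(V)}\int x^{\otimes k}\,m^j(dx) \tag{7}$$

defines a strong solution of the equation with matrices $g_n^{\otimes k}$. That equation is again of the form (1), with $\ell^{\otimes k}$ in place of $\ell$. In particular, $k=1$ gives a strong solution of (1).

*Step 3: the past and the future.* Let $X$ be a strong solution. Let $\nu^-$ and $\nu^+$ be the conditional laws of $X_0$ given the past and given the future, respectively. Let $W^\pm\subset\mathcal X$ be the affine hull of the support of $\nu^\pm$, and let $D^\pm\subset L$ be its direction space. Then $X_0\in W^-\cap W^+$ a.s.

The conditional law of $X_0$ given $(g_k)_{k>-n}$ is $\Phi_{-n,0}\nu^+_{-n}$, and it is carried by $W^+$. The conditional law $\rho^n$ of $X_0$ given $(g_k)_{k\le n}$ is carried by $W^-$ and satisfies $\Phi_{0,n}\rho^n=\nu^-_n$. Thus $W^-_n\subset\Phi_{0,n}W^-$, and the dimensions must agree. We obtain

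$$g_1W^+\subset W^+_1,\qquad g_1:W^-\to W^-_1\text{ is bijective}. \tag{8}$$

By martingale convergence, both $\Phi_{-n,0}\nu^+_{-n}$ and $\rho^n=(\Phi_{0,n}|_{W^-})^{-1}\nu^-_n$ converge weakly a.s. to the point mass at $X_0$. Put

$$\delta^\pm=\min_{u\in D^\pm,\ |u|=1}\iint\bigl(|\langle u,y-y'\rangle|\wedge1\bigr)\,\nu^\pm(dy)\,\nu^\pm(dy')>0,$$

with $\delta^\pm=1$ if $D^\pm=\{0\}$. For a linear map $T$ on $D^\pm$, taking $u$ to be a top singular vector shows that the double integral of $|T(y-y')|\wedge1$ is at least $(\|T\|\wedge1)\delta^\pm$. Therefore, almost surely,

$$\bigl(\|\Phi_{-n,0}|_{D^+_{-n}}\|\wedge1\bigr)\,\delta^+_{-n}\to0,\qquad \bigl(\|(\Phi_{0,n}|_{D^-})^{-1}\|\wedge1\bigr)\,\delta^-_n\to0. \tag{9}$$

By stationarity,

$$\|\Phi_{0,n}|_{D^+}\|\to0\quad\text{and}\quad\|(\Phi_{0,n}|_{D^-})^{-1}\|\to0\quad\text{in probability}. \tag{10}$$

The product of these two norms is at least $1$ on the event $D^+\cap D^-\ne\{0\}$. This event is therefore null, and

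$$W^-\cap W^+=\{X_0\}\quad\text{a.s.} \tag{11}$$

We next insert a block of noise between the past and the future. The triple $(W^-,\Phi_{0,n},W^+_n)$ has independent components, and $(W^-,W^+_n)$ has the law of $(W^-,W^+)$. Moreover, $\Phi_{0,n}$ sends $X_0\in W^-$ to $X_n\in W^+_n$. For fixed $W^-$ and $W^+$, consider the set of matrices $h$ for which the induced map

$$\operatorname{span}W^-\longrightarrow V/\operatorname{span}W^+$$

is not injective. This set is algebraic, being given by a rank condition. By Fubini's theorem, for almost every $(W^-,W^+)$ it has full measure under the law of each $\Phi_{0,n}$, so it contains $\mathcal M$. Thus, almost surely,

$$\text{for every }h\in\mathcal M\text{ there is }w\in\operatorname{span}W^-\setminus\{0\}\text{ with }hw\in\operatorname{span}W^+. \tag{12}$$

*Step 4: strong solutions are fixed by $H$.* In this step we use (3) without requiring the $\lambda_i$ to be distinct. Let $P^i$ be the projections of the splitting, so that $g_1P^i=P^i_1g_1$. We claim that, for a strong solution,

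$$P^iX_0=0\ \text{ if }\lambda_i\ne0,\qquad P^iD^-=\{0\}\ \text{ if }\lambda_i\le0,\qquad P^iD^+=\{0\}\ \text{ if }\lambda_i\ge0. \tag{13}$$

The sequence $|P^i_nX_n|=|\Phi_{0,n}P^iX_0|$ is stationary. If $\lambda_i\ne0$, it tends to $0$ or to $\infty$ on $\{P^iX_0\ne0\}$. Poincaré recurrence gives the first assertion.

For the second, suppose that $F=P^iD^-$ is nonzero. By (8), $g_1F=F_1$, so $\dim F$ is constant and $g_1$ is injective on $F$. Let $f=\log|\det(g_1:F\to F_1)|$. Then $f^+$ is integrable, and (3) and the ergodic theorem give

$$Ef=\lambda_i\dim F.$$

Let $\kappa$ be the least number such that every $v\in F$ equals $P^iw$ for some $w\in D^-$ with $|w|\le\kappa|v|$. Then

$$\|(\Phi_{0,n}|_F)^{-1}\|\le\|P^i\|\,\|(\Phi_{0,n}|_{D^-})^{-1}\|\,\kappa_n .$$

Choose $\varepsilon>0$ such that $\Gamma=\{\delta^-\ge\varepsilon,\ \kappa\le1/\varepsilon\}$ has positive probability. By (9), $f_0+\dots+f_{n-1}\to\infty$ along the times $n$ at which the shifted noise visits $\Gamma$.

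Kesten's theorem [18] states that the partial sums $S_k$ of a stationary sequence satisfy $\liminf S_k/k>0$ a.s. on $\{S_k\to\infty\}$. We apply it, conditionally on $\Gamma$, to the sums of $f$ between successive visits. As the visit times grow linearly, we get $Ef>0$. Thus $\lambda_i>0$.

For the third assertion, suppose that $\lambda_i>-\infty$ and that $F=P^iD^+$ is nonzero. Now $g_1F\subset F_1$ and $g_1$ is injective on $F$, so again $g_1F=F_1$. With $f$ and $\kappa$ defined in the same way,

$$\|\Phi_{-n,0}|_{F_{-n}}\|\le\|P^i\|\,\|\Phi_{-n,0}|_{D^+_{-n}}\|\,\kappa_{-n}.$$

By (9), $f_{-1}+\dots+f_{-n}\to-\infty$ along the backward visits to a set of positive probability. Kesten's theorem for $\theta^{-1}$ gives $\lambda_i\dim F=Ef<0$. This proves (13).

Let $h\in\mathcal M$ map every $V^i$ into itself, injectively when $\lambda_i>-\infty$. By (12),

$$h(tX_0+u)=t'X_0+v$$

for some $u\in D^-$, $v\in D^+$ and real $t,t'$ with $(t,u)\ne0$. Applying $\ell$ gives $t=t'$. By (13), the part of this identity with positive exponents reads $hu=0$. Hence $u=0$ and $t\ne0$. The part with exponent zero then gives

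$$hX_0=X_0. \tag{14}$$

The exceptional null set does not depend on $h$.

*Step 5: conclusion.* Let $X$ be any stationary solution, with $m$ as in Step 2. The spaces $V^{i_1}\otimes\dots\otimes V^{i_k}$ satisfy (3) for $g_n^{\otimes k}$, with exponents $\lambda_{i_1}+\dots+\lambda_{i_k}$. If $h\in H$, then $h^{\otimes k}$ lies in the Zariski closure associated with $g_n^{\otimes k}$. It preserves these spaces and is injective on those with finite exponent. So (14) applies to the solutions (7), and $h^{\otimes k}X^{j,k}=X^{j,k}$.

The compactly supported measures $hm^j$ and $m^j$ thus have the same moments, and are equal. Letting $j\to\infty$, we see that $m$ is a.s. $H$-invariant.

Every solution indexed by $\mathbb Z$ satisfies $X_n\in J_n$, so $\xi_n=c_n^{-1}X_n$ is defined and (6) holds. The conditional law $\pi=c^{-1}m$ of $\xi_0$ given the noise is $H^*$-invariant. By (5),

$$\pi_1=(c_1^{-1}g_1c)\,\pi=\pi.$$

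Hence $\pi$ is nonrandom, which means that $\xi_0$ is independent of the noise. Conversely, if $\xi_0$ is independent of the noise and has an $H^*$-invariant law, then $\xi_1$ is independent of the noise with the same law, and (6) is stationary. This proves (b). Part (a) follows, since by Step 2 a strong solution exists whenever a stationary one does.

An $H^*$-invariant law $\pi$ is carried by the union of the compact invariant sets $K^j(\pi)$, and hence by points with bounded orbits. Conversely, $H^*$ acts on the span of a bounded orbit as a relatively compact group. Haar measure then gives an invariant law whose support is the closure of the orbit, and its barycentre is a fixed point. These two facts give (c). $\square$

Independence of the noise is essential. If $d=1$, $A_n=1$ and $B_n=\epsilon_n-\epsilon_{n-1}$ with $\epsilon_n$ i.i.d. normal, the coefficients generate all translations, and yet $X_n=\epsilon_n$ is stationary.

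Steps 2 and 3 did not use (2). They prove the necessity part of the following statement, whose sufficiency part is immediate.

**Theorem 2.** *Let the law of $(A_1,B_1)$ be arbitrary. Then (1) has a stationary solution if and only if there are affine subspaces $W^-$ and $W^+$, functions of the past and of the future respectively, which a.s. satisfy (8) and meet in exactly one point. Every strong solution is such an intersection, with (10) and (12) holding as well.*

For $d=1$ one of the two subspaces is a point. This explains why strong scalar solutions depend on the past alone or on the future alone, as in [6, 10].

## 3. Applications

Following [9], we call the model *irreducible* if no proper affine subspace of $\mathbb R^d$ is mapped into itself by almost every $g_1$. We use two facts about a real algebraic group $G$ with unipotent radical $G_u=\exp\mathfrak u$.

First, every completely reducible subgroup lies in a completely reducible algebraic subgroup $R$ with $G=R\ltimes G_u$ (Mostow [21]). Second, the centralizer of a torus in $R$ is reductive ([8], Section 13.17), and hence completely reducible.

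Note also that a completely reducible group which preserves $\ell$ has a fixed point in $\mathcal X\cap F$ for every invariant subspace $F\not\subset L$. It is found on an invariant complement of $F\cap L$ in $F$.

### 3.1. Invertible $A_1$ and arbitrary $B_1$

Assume that $A_1$ is a.s. invertible and that $a_n=\log\max(\|A_n\|,\|A_n^{-1}\|)$ is integrable. We first show that a stationary solution can exist only if $b_n=\log(1+|B_n|)$ is integrable too. With $X_n\in\mathbb R^d$ and $\eta_n=\log(1+|X_n|)$, equation (1) gives

$$|\eta_n-\eta_{n-1}|\le a_n+b_n,\qquad \max(\eta_{n-1},\eta_n)\ge b_n-a_n-\log2. \tag{15}$$

Suppose that $Eb_1=\infty$, and consider the truncated mean $\mu(t)=E(b_1\wedge t)$, as in Erickson [13]. Both $\mu(t)$ and $t/\mu(t)$ are nondecreasing and tend to infinity. The variables $(b_1\wedge t)/\mu(t)$ have mean one, tend to zero, and are bounded by $b_1/\mu(b_1)$, read as $0$ when $b_1=0$. So $b_1/\mu(b_1)$ is not integrable.

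For large $k$ let $t_k$ be the least $t$ with $t/\mu(t)=16k$. Then $t_k/k\to\infty$ and $\sum_kP(b_1\ge t_k)=\infty$. Put

$$\Gamma_k=\Bigl\{b_k\ge t_k,\ \sum_{1\le j\le2k,\ j\ne k}b_j\le t_k/4\Bigr\}.$$

Markov's inequality for the variables $b_j\wedge t_k$ gives $P(\Gamma_k)\ge P(b_1\ge t_k)/2$. Hence $P(\Gamma_k\cap\Gamma_l)\le4P(\Gamma_k)P(\Gamma_l)$ for $k\ne l$. By the Kochen–Stone lemma [19], infinitely many $\Gamma_k$ occur with probability at least $1/4$.

Since $a_1+\dots+a_{2k}=o(t_k)$ a.s., (15) shows that on $\Gamma_k$, for large $k$, we have $\eta_j\ge t_k/2$ either for all $0\le j<k$ or for all $k\le j<2k$. With positive probability, the limiting frequency of $\{\eta_j>K\}$ is then at least $1/2$ for every $K$. This contradicts the ergodic theorem.

We may therefore assume (2). Here $G$ is nonrandom, and $H$ is the centralizer in $G$ of the matrix $\Lambda$ which equals $\lambda_i$ on $V^i$. By Step 1, the $G$-conjugacy class of $\Lambda$ is nonrandom.

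We recall why $e^{t\Lambda}\in G$. Fix $k$, put $\rho(h)=\bigoplus_{j=0}^kh^{\otimes j}$, and let $D$ be the span of $\rho(G)$. In the two-sided multiplicative ergodic theorem ([2], Chapter 3), the Oseledets spaces are characterized by their growth rates as $n\to\pm\infty$, and these rates add under tensor products. So the Oseledets spaces of left multiplication by $\rho(g_n)$ are the eigenspaces of left multiplication by $\rho(e^\Lambda)$. The invariant subspace $D$ is the sum of its intersections with them. Hence $\rho(e^{t\Lambda})=\rho(e^{t\Lambda})\rho(I)\in D$. Every polynomial of degree at most $k$ which vanishes on $G$ thus vanishes at $e^{t\Lambda}$.

Choose $R$ containing all $e^{t\Lambda}$, and let $\mathfrak u_0=\{\zeta\in\mathfrak u:\zeta\Lambda=\Lambda\zeta\}$. Then $H=R_0\ltimes\exp\mathfrak u_0$, where the centralizer $R_0$ of $\Lambda$ in $R$ is completely reducible. The common kernel of $\mathfrak u_0$ is $R_0$-invariant, so it contains a fixed point of $H$ in $\mathcal X$ as soon as it meets $\mathcal X$. We have proved the following.

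**Theorem 3.** *Suppose that $E\log^+\|A_1\|+E\log^+\|A_1^{-1}\|<\infty$. Then (1) has a stationary solution if and only if $E\log^+|B_1|<\infty$ and the linear system*

$$\zeta x=0\quad(\zeta\in\mathfrak u_0),\qquad \ell(x)=1$$

*is solvable. In forming $\mathfrak u_0$, one may replace $\Lambda$ by any fixed element of its conjugacy class.*

### 3.2. Completely reducible $A_1$

Assume that the model is irreducible and that $L$ is a direct sum of minimal invariant subspaces. No moments are assumed for now. We show that $G$ contains all translations along $J\cap L$.

Let $\mathcal A$ be the algebra spanned by $\mathcal M$. If $\Phi'$ is an independent copy of $\Phi_{0,n}$, then $(J,\Phi',N)$ has the law of $(J,\Phi_{0,n},N_n)$. So $e\Phi'e\in G$ a.s., and therefore $G$ spans $e\mathcal Ae$. If $L'\subset L$ is a minimal invariant subspace and $0\ne v\in eL'$, then $e\mathcal Aev=eL'$. Thus $G$ acts completely reducibly on $eL=J\cap L$.

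It follows that $G_u$ acts trivially on $J\cap L$. It therefore consists of the translations $w\mapsto w+\ell(w)v$, with $v$ ranging over an invariant subspace $\mathcal T$. If $x\in\mathcal X\cap J$ is fixed by $R$, then $F=\mathbb Rx+\mathcal T$ is $G$-invariant. Irreducibility of the model gives $\mathcal AF=V$, whence $J=e\mathcal AeF=F$. So $\mathcal T=J\cap L$, as claimed.

Under (2), the translations by vectors of $L$ in the Oseledets space with exponent zero belong to $H$. If there is a nonzero such vector, $H$ has no fixed point. Otherwise that Oseledets space meets $\mathcal X$ in one point, which $H$ fixes.

Without (2), suppose that a stationary solution exists, and take a strong one. By (8), $W^-\subset J$. Applying (12) to the translation by $v\in J\cap L$ gives $u+tv\in D^+$ for some $u\in D^-$ with $(t,u)\ne0$. By (11), $t\ne0$. Hence $L=D^-+(D^++N)$. The first limit in (10) remains valid for $D^++N$, so this sum of two spaces is direct.

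Let $Q$ be the projection of $L=\mathbb R^d$ onto $D^++N$ along $D^-$, and write $\Pi_{m,n}=A_n\cdots A_{m+1}$. Then

$$A_1Q=Q_1A_1,\qquad A_1:\ker Q\to\ker Q_1\text{ is bijective}, \tag{16}$$

and, with inverses taken between these kernels,

$$\|\Pi_{0,n}Q\|\to0,\qquad\|\Pi_{0,n}^{-1}(I-Q_n)\|\to0\quad\text{in probability}. \tag{17}$$

For any stationary solution, iterating (1) gives

$$QX_0=\Pi_{-n,0}Q_{-n}X_{-n}+\sum_{-n<k\le0}\Pi_{k,0}Q_kB_k,$$

$$(I-Q)X_0=\Pi_{0,n}^{-1}(I-Q_n)X_n-\sum_{0<k\le n}\Pi_{0,k}^{-1}(I-Q_k)B_k .$$

By (17) and tightness, the first term on each right-hand side tends to zero in probability. Thus

$$X_0=\sum_{k\le0}\Pi_{k,0}Q_kB_k-\sum_{k>0}\Pi_{0,k}^{-1}(I-Q_k)B_k . \tag{18}$$

Conversely, if (16) holds and both series converge in probability, then the shifts of (18) satisfy (1). This gives the next result.

**Theorem 4.** *Suppose that the model is irreducible and that the matrices in the support of $A_1$ act completely reducibly. A stationary solution exists if and only if there is a projection $Q$, depending measurably on the noise, such that (16) and (17) hold and both series in (18) converge in probability. The solution is then unique and is given by (18). Under (2), this happens if and only if no Lyapunov exponent of $(A_n)$ is zero.*

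The last assertion is the converse of the theorem of Arnold and Crauel for this class of equations.

### 3.3. Irreducible models with a zero exponent

Assume (2), and let $X$ be a strong solution of an irreducible model. If no exponent of $(A_n)$ is positive, then $D^-=\{0\}$ by (13), so $X_0$ is a function of the past. Then $W^+$ is nonrandom and invariant, and so it equals $\mathcal X$. By (13) again, all exponents of $(A_n)$ are negative. In the same way, if none is negative, then all are positive.

Hence for $d\le2$ an irreducible model with a zero exponent has no stationary solution. This fails for $d=3$.

Let $\alpha,\alpha',\beta,\beta'$ be independent, with $\beta,\beta'$ standard normal and $\alpha,\alpha'$ lognormal, possibly constant. Suppose that $E\log\alpha=-E\log\alpha'<0$. For $\tau\in\mathbb R$ consider the random affine map

$$y_1=\alpha x_1+\beta,\qquad y_2=\alpha'x_2+\beta',$$

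$$y_3=\alpha\alpha'x_3+\alpha\beta'x_1+\alpha'\beta x_2+\beta\beta'+\tau .$$

Its linear part is triangular, does not depend on $\tau$, and has exponents $E\log\alpha$, $E\log\alpha'$ and $0$. Moreover,

$$y_3-y_1y_2=\alpha\alpha'(x_3-x_1x_2)+\tau. \tag{19}$$

Given $x$, $\alpha$ and $\alpha'$, the support of $y$ is a whole paraboloid. So the model is irreducible for every $\tau$.

The first two coordinates have unique stationary solutions $X^1$ and $X^2$, determined by the past and by the future respectively. For $\tau=0$, (19) shows that $(X^1,X^2,X^1X^2)$ is a stationary solution. It is the only one if $\alpha\alpha'$ is not constant, by Theorem 1(c) applied to (19). If $\alpha\alpha'=1$, any constant can be added to the third coordinate.

For $\tau\ne0$, the scalar equation (19) is irreducible with exponent zero, so by Theorem 4 there is no stationary solution. Thus, even among irreducible models with all moments finite, no condition on the matrices alone can decide existence.

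### 3.4. Lévy $Y$ and $Z$

Let $(Y,Z)$ be a two-sided Lévy process in $\mathbb R^d\times\mathbb R^{d\times d}$, and consider

$$X_t=X_0+Y_t+\int_{(0,t]}dZ_s\,X_{s-}. \tag{20}$$

Put $\hat Z=\begin{pmatrix}Z&Y\\0&0\end{pmatrix}$, and let $\Psi_{s,t}$ solve $\Psi_{s,t}=I+\int_{(s,t]}d\hat Z_u\,\Psi_{s,u-}$. As in [5, 6], a solution with a possibly anticipating initial value means $X_t=\Psi_{0,t}X_0$.

Let $0=T_0<T_1<\cdots$ have i.i.d. standard exponential gaps, independent of everything else. The matrices $g_n=\Psi_{T_{n-1},T_n}$ are i.i.d. If (20) has a stationary solution, then $(X_{T_n})$ is tight, so (1) has one too.

Conversely, a strong solution of (1) is a function of the coefficient sequence which commutes with the shift. Take a stationary Poisson process of rate one, independent of $\hat Z$, and form the matrices $\Psi$ over its gaps. Their joint law is absolutely continuous with respect to the i.i.d. law, since only the gap containing the origin is size-biased. The strong solution therefore defines $X$ at the Poisson points, and $\Psi$ defines it in between. The construction commutes with time shifts, so $X$ is stationary.

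Suppose that the Lévy measure $\nu$ of $\hat Z$ satisfies $\int\log^+\|z\|\,\nu(dz)<\infty$. Once the jumps of norm greater than one are removed, $\Psi$ has bounded second moments on intervals of length at most one. Splitting at the removed jumps and at the integers, and using subadditivity of $\log^+\|\cdot\|$ over products, we obtain (2). Theorem 1 now gives the following.

**Theorem 5.** *If $\int\log^+\|z\|\,\nu(dz)<\infty$, then (20) has a stationary solution if and only if the group $H$ associated with $g_1=\Psi_{0,T_1}$ a.s. has a fixed point in $\mathcal X$.*

Jumps with $\det(I+\Delta Z)=0$, the analogue of the clearing jumps in [17], are allowed here.

When there are no such jumps and $\hat Z$ has bounded variation with drift $b$, the group $G$ can be read off from the characteristics. It is the smallest algebraic group containing every $e^{tb}$ and $\nu$-almost every $I+z$. Indeed, removing small jumps shows that $\Psi_{0,t}$ is an invertible limit of products of these matrices. Conversely, the whole path $\Psi_{0,t}$ lies in $G$ by right continuity. So $I+\Delta\hat Z_t=\Psi_{0,t}\Psi_{0,t-}^{-1}$ belongs to $G$, and $b=\lim_{t\downarrow0}(\Psi_{0,t}-I)/t$ belongs to its Lie algebra.

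### 3.5. Markov-modulated coefficients

Let $(S_n)$ be a stationary, irreducible and aperiodic Markov chain on a finite set. Suppose that, given the chain, the $g_n$ are independent, with laws that depend on $(S_{n-1},S_n)$ and satisfy (2). Scalar perpetuities in a Markovian environment are studied in [1].

For every time $n$ and state $i$, draw independently a pair $(f_n(i),g_n(i))$ with the law of $(S_1,g_1)$ given $S_0=i$. With $\mathbf e_i$ the unit vectors indexed by the states, define

$$\tilde g_n(\mathbf e_i\otimes v)=\mathbf e_{f_n(i)}\otimes g_n(i)v .$$

These matrices are i.i.d., in general singular, and preserve the functional $\mathbf e_i\otimes v\mapsto\ell(v)$.

The backward compositions of the maps $f_n$ are eventually constant. So every stationary solution for $(\tilde g_n)$ has the form $\mathbf e_{S_n}\otimes X_n$, where $X$ is a stationary solution of the modulated equation. Conversely, such an $X$ gives a tight solution for $(\tilde g_n)$ once the unused draws are added independently. Theorem 1(a), applied to $(\tilde g_n)$, therefore decides existence for the modulated equation as well.
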